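\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}\,}{{\mbox{\,$\blacksquare$}\par}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\allowdisplaybreaks

\title{Gaussian Energy Harvesting Channel with Finite\\
Energy Storage and Arbitrary Ergodic Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Gaussian channel whose transmitter runs on harvested energy kept in a battery of finite size $B$. Earlier work approximates its capacity within a universal constant when the arrivals are i.i.d. We remove this assumption. We give a closed-form expression $\Phi$ and prove that the capacity lies between $\Phi-1.49$ and $\Phi+0.37$ bits for every $B$, every stationary ergodic arrival process, and every kind of forecast available to the transmitter. The receiver needs no information about the energy. The formula comes with an explicit online power control policy that is within $1.09$ bits of optimal. We also show that the gap between the capacity and the best online throughput tends to zero, uniformly over arrival processes and signal-to-noise ratios, as the mean arrival becomes small relative to $B$, and that the largest possible gain from knowing future arrivals is $\frac12\log\log B+O(1)$. Finally, we extend the formula and the policy, with the same constants, to ergodic fading that may be correlated with the energy.
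\end{abstract}

\section{Introduction}

A transmitter that harvests energy can spend only what is in its battery, and it loses whatever arrives while the battery is full. The basic question is how the capacity of such a link depends on the battery size and on the energy source. With an unlimited battery, only the mean arrival rate matters \cite{ozel2012}. With no battery and i.i.d. arrivals, Shannon strategies \cite{shannon1958} are optimal \cite{ozel2011}. Tutuncuoglu, Ozel, Yener and Ulukus \cite{tutuncuoglu2013} approached the finite-battery problem through a noiseless binary model with a unit battery, for which they gave a capacity expression and a modulo coding scheme. The capacity of that model can now be computed by convex programming \cite{shemuel2025}.

For the Gaussian channel, constant arrivals are studied in \cite{jog2016} and Bernoulli arrivals in \cite{dong2015}. The result closest to ours is that of Shaviv, Nguyen and \"Ozg\"ur \cite{shaviv2016cap}: for i.i.d. arrivals, the capacity is within $3.85$ bits of $\frac12\log(1+\mu)$, where $\mu$ is the mean of an arrival clipped at the battery size. In the associated power control problem, spending a fixed fraction of the battery loses at most $0.73$ bits \cite{shaviv2016pc}.

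Sunlight, wind and vibration have long memory, and with memory the i.i.d. formula can be off by an arbitrarily large amount. Much less is known in this case. Mao and Hassibi \cite{mao2017} give sequences of multi-letter bounds for discrete channels with Markov arrivals. Shaviv and \"Ozg\"ur \cite{shaviv2018} approximate the throughput for block i.i.d. arrivals. Their capacity bounds differ by a term that grows with the entropy of the arrivals, and they suggest that this term can be replaced by a constant. Lookahead is solved at the level of power control for Bernoulli arrivals \cite{zibaeenejad2021}, and fading is treated for a restricted class of arrivals in \cite{doshi2014}. With fading, the offline optimum is known \cite{ozel2011fading}, and recent online policies are assessed by simulation \cite{wu2026}. Reference \cite{wu2026} also notes the lack of a satisfactory closed-form policy for arrivals with memory.

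Memory creates two difficulties. The right transmit power depends on the whole conditional law of the future arrivals. In addition, this power can move over many orders of magnitude without the receiver being told. We address the first with a linear backward recursion that does not involve the battery level. It reduces the forecast to one number, an effective signal-to-noise ratio (SNR), which yields both a policy and a converse. We address the second by moving the modulo scheme of \cite{tutuncuoglu2013}, itself a form of Willems' concentration \cite{willems2000}, from the time axis to the logarithm of the amplitude.

We first define the effective SNR and state the main theorem, which confines the capacity to an interval shorter than $1.86$ bits for all stationary ergodic arrivals. We next prove the two bounds, evaluate them for Markov arrivals, and find the worst-case value of a forecast. We then compare the capacity with the best online throughput. Their difference is at most $1.49$ bits, as suggested in \cite{shaviv2018} for the block i.i.d. case with an unspecified constant, and it vanishes when a battery charge lasts for many channel uses. We close with fading channels.

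\section{The Channel Model}

Logarithms are natural, and rates are in nats unless bits are specified. The channel is $Y_i=X_i+Z_i$, where the $Z_i$ are i.i.d. standard Gaussian. The battery level $S_i$ and the harvested energy $E_i\geq0$ constrain the input by
\begin{equation}\label{battery}
X_i^2\leq S_i,\qquad S_{i+1}=\min\{S_i-X_i^2+E_i,\,B\}.
\end{equation}
Replacing $E_i$ by $\min\{E_i,B\}$ does not change (\ref{battery}), so we take $E_i\leq B$. We assume $\mu=\E[E_0]>0$. The initial level $S_1\in[0,B]$ is arbitrary.

Before channel use $i$, the transmitter makes an observation $O_i$, of which $E_{i-1}$ is a fixed function. The process $O=(O_i)_{i\in\mathbb{Z}}$ is stationary and ergodic, takes values in a standard Borel space, and is independent of the message and the noise. The usual causal model is $O_i=E_{i-1}$, and the noncausal model is $O_i=(E_{i-1},E_i,\ldots)$. Finite lookahead and noisy forecasts are other choices. Block i.i.d. arrivals are included by making the block phase uniform and part of $O_i$.

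The input $X_i$ is a function of the message and $O_1,\ldots,O_i$. The decoder sees only $Y^n$. Let $C$ be the capacity under the average error criterion. Let $C^+\geq C$ be the capacity when the decoder also sees all of $O$ and the encoder has output feedback.

Write $\F_i=\sigma(O_j:j\leq i)$. A process is \emph{stationary adapted} if its $i$th term is a fixed function of $(\ldots,O_{i-1},O_i)$.

\subsection{Online Power Control}

A \emph{policy} is a sequence of $\F_i$-measurable powers $P_i\geq0$ that satisfies (\ref{battery}) with $P_i$ in place of $X_i^2$ and with $S_1=B$. Unrolling the minimum shows that this constraint is equivalent to
\begin{equation}\label{window}
\sum_{i=s}^{t}P_i\leq B+\sum_{i=s}^{t-1}E_i,\qquad 1\leq s\leq t.
\end{equation}
The optimal online throughput is
\begin{equation}
\Theta=\limsup_{n\to\infty}\ \sup_{P}\ \frac1n\sum_{i=1}^n\frac12\E\log(1+P_i).
\end{equation}

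\section{Effective Signal-to-Noise Ratio}

Define
\begin{equation}\label{defD}
D_i=\frac1{1+B}\sum_{k=0}^\infty\ \prod_{j=0}^{k-1}\frac{B-E_{i+j}}{1+B},
\end{equation}
where an empty product is $1$. Then $\frac1{1+B}\leq D_i\leq1$. To interpret (\ref{defD}), add one unit, the noise energy, to the battery size and to every arrival. Regard an arrival $E$ as a complete recharge that succeeds with probability $(1+E)/(1+B)$. Given the arrivals, $(1+B)D_i$ is the mean number of trials until the next success.

The \emph{effective SNR} $\Gamma_i\in[0,B]$ is given by
\begin{equation}\label{defGamma}
\lambda_i=\E[D_i\mid\F_i]=\frac1{1+\Gamma_i}.
\end{equation}
We take stationary adapted versions of these processes and put
\begin{equation}
w_i=\lambda_i\Gamma_i\in[0,1],\qquad \rho_i=1-E_i/B\in[0,1].
\end{equation}
Note that $\rho_i$ is $\F_{i+1}$-measurable. The quantity $\lambda_i$ acts as a price of energy. Apart from its boundedness, the proof of the main theorem uses only the following two identities.

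\begin{lemma}\label{lem_price}
For every $i$ and every $P\geq0$,
\begin{align}
B\lambda_i-w_i&=B\,\E[\rho_i\lambda_{i+1}\mid\F_i],\label{balance}\\
\frac{1+P}{1+\Gamma_i}&=1-w_i+\lambda_iP.\label{ratio}
\end{align}
\end{lemma}

\begin{Proof}
By (\ref{defGamma}), $w_i=1-\lambda_i$, which gives (\ref{ratio}). By (\ref{defD}), $(1+B)D_i=1+B\rho_iD_{i+1}$. Conditioning on $\F_{i+1}$ and then on $\F_i$ gives (\ref{balance}).
\end{Proof}

\section{The Capacity}

Let
\begin{equation}
\Phi=\frac12\E\log(1+\Gamma_0),\qquad c=\frac12\log\frac{\pi e^3}{8}.
\end{equation}

\begin{theorem}\label{thm_main}
For every $B>0$ and every stationary ergodic $O$,
\begin{equation}\label{main}
\Phi-c\ \leq\ C\ \leq\ C^+\ \leq\ \Theta\ \leq\ \Phi+\frac14.
\end{equation}
Moreover, the policy $P_i=\Gamma_iS_i/B$ has long-run throughput at least $\Phi-\frac12$.
\end{theorem}

The constants $c$ and $\frac14$ are $1.4898$ and $0.3607$ bits. Thus feedback and receiver knowledge of the energy are together worth less than $1.86$ bits, and the stated policy is within $1.09$ bits of the best one. The constant $c$ cannot be lowered below $\frac12\log\frac{\pi e}{2}$, about $1.05$ bits. Indeed, $E_i\equiv B$ gives $\Gamma_i=B$ and the amplitude-constrained channel, which has this loss at high SNR; see \cite{jog2016}.

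We prove the lower bounds in Section~\ref{sect_lower} and the upper bounds in Section~\ref{sect_upper}.

\section{Modulo Coding on a Logarithmic Scale}\label{sect_lower}

\subsection{Coding with an Amplitude Unknown to the Receiver}

We place the message in the sign of $X_i$ and in $\log|X_i|$ modulo $2$, up to a correction that matters at low SNR. The correction plays the role of the inflation factor in lattice strategies \cite{erez2005}. The decoder uses a fixed score, as in mismatched decoding \cite{merhav1994}.

\begin{lemma}\label{lem_code}
Let $V_1,V_2,\ldots$ be i.i.d., symmetric about zero and independent of $O$, with $\log|V_i|$ uniform on $[-2,0)$. Fix $m$, and let $a_i\geq0$ be a function of $O_{1-m},\ldots,O_i$ and $V_1,\ldots,V_{i-1}$. Suppose that $X_i=a_iV_i$ satisfies (\ref{battery}) when $S_1=B$, and that almost surely
\[
\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\frac12\log(1+a_i^2)\geq R.
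\]
Then $C\geq R-c$.
\end{lemma}

\begin{Proof}
For $x\neq0$, let $[x]=(\operatorname{sgn}x,\ \log|x|\bmod2)$. Let $U$ be uniform on $\{-1,1\}\times[0,2)$. With $\varphi$ the standard Gaussian density, define the score
\[
g(u,y)=\sum_{x:\,[x]=u}4|x|\,\varphi(y-x).
\]
The substitution $x=\pm e^\theta$ gives, for every $y$,
\begin{equation}\label{score}
\E[g(U,y)]=\int\varphi(y-x)\,dx=1.
\end{equation}

Given $a\geq0$, put $\delta=2/\sqrt{1+a^2}$. Let $v(u,a)$ be the unique $v$ with $e^{-2}\leq|v|<1$ and $[(a+\delta)v]=u$. For every $a$, the variable $V=v(U,a)$ has the law in the statement. In particular, $\E\log|V|=-1$ and $\E V^2=(1-e^{-4})/4\leq\frac14$.

Let $Y=aV+Z$. Keeping only the term $x=(a+\delta)V$ in the score, we get $\log g(U,Y)\geq G$, where
\[
G=\log\frac{4(a+\delta)|V|}{\sqrt{2\pi}}-\frac{(Z-\delta V)^2}{2}.
\]
Since $\delta\leq2$, the variance of $G$ is bounded uniformly in $a$. Its mean satisfies
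\begin{equation}\label{meanG}
\E G\geq\log(a+\delta)-\frac{\delta^2}{8}-c\geq\frac12\log(1+a^2)-c.
\end{equation}
For the last step, put $t=1/(1+a^2)\in(0,1]$. Then $\delta^2/8=t/2$ and
$(a+\delta)\sqrt t=\sqrt{1-t}+2t\geq1+t\geq e^{t/2}$.

Now fix $\epsilon>0$ with $R-c-2\epsilon>0$. Draw $\lfloor e^{n(R-c-2\epsilon)}\rfloor$ codewords with i.i.d. letters distributed as $U$. The transmitter first stays silent for $n_0\geq m$ channel uses. By ergodicity, the battery is then full with probability tending to $1$ as $n_0\to\infty$. If it is not, the transmitter sends zeros and we count an error. By the union bound and stationarity, it suffices to analyze a transmission that starts at time $1$ with a full battery and with $O_{1-m},\ldots,O_0$ known.

For the codeword $U^n$, send $X_i=a_iV_i$ with $V_i=v(U_i,a_i)$. Given $O$, $U^{i-1}$ and $Z^{i-1}$, the amplitude $a_i$ is fixed. Hence the $V_i$ are i.i.d. and independent of $O$, as the lemma requires, and (\ref{meanG}) bounds the conditional mean of the $i$th term $G_i$. The differences between the $G_i$ and their conditional means are orthogonal and have bounded variance. By Chebyshev's inequality,
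\[
\sum_{i=1}^n\log g(U_i,Y_i)\geq n(R-c-\epsilon)
\]
with probability tending to $1$. The decoder looks for the unique codeword that passes this test. Any other codeword is independent of $Y^n$. By (\ref{score}) and Markov's inequality, it passes with probability at most $e^{-n(R-c-\epsilon)}$. The error probability averaged over codebooks therefore tends to zero, and so does that of the best codebook.
\end{Proof}

\subsection{Choosing the Amplitudes}

The next lemma tracks a lower bound $Be^{-\ell_i}$ on the battery level. Its first step compares a partial recharge with a random complete one. This idea is used for i.i.d. arrivals in \cite{shaviv2016pc}. We adopt the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem_battery}
Let $\xi_i\in[0,1]$ be stationary adapted. Let $V_i\in[-1,1]$ be i.i.d. and independent of $O$, and put $J(x)=-\E\log(1-xV_1^2)$. Define $\Delta_i=-\log(1-\xi_iV_i^2)$ and
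\[
\ell_1=0,\quad \ell_{i+1}=\rho_i(\ell_i+\Delta_i),\quad a_i^2=B\xi_ie^{-\ell_i}.
\]
Then $X_i=a_iV_i$ satisfies (\ref{battery}) when $S_1=B$. Almost surely,
\begin{equation}\label{battrate}
\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\frac12\log(1+a_i^2)\geq\Phi+\frac12A(\xi),
\end{equation}
where
\[
A(\xi)=\E\Big[w_0\log\frac{B\xi_0}{\Gamma_0}-(B\lambda_0-w_0)J(\xi_0)\Big],
\]
provided both terms are integrable. The first term is zero when $\Gamma_0=0$.
\end{lemma}

\begin{Proof}
We show by induction that $S_i\geq Be^{-\ell_i}$. If this holds at time $i$, then $S_i-X_i^2\geq Bx$ with $x=e^{-\ell_i-\Delta_i}\in[0,1]$. So $X_i$ is feasible, and the weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{induction}
\frac{S_{i+1}}B\geq\min\{x+1-\rho_i,1\}\geq\rho_ix+1-\rho_i\geq e^{-\ell_{i+1}}.
\end{equation}

Extend $V$ to a two-sided i.i.d. sequence. Then $(O,V)$ is stationary and ergodic, and $\ell_i$ is at most the stationary process
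\[
\bar\ell_i=\sum_{k\geq1}\Delta_{i-k}\,\rho_{i-k}\cdots\rho_{i-1}.
\]
Let $\Pi_k=\rho_0\cdots\rho_{k-1}$, which is $\F_k$-measurable. By (\ref{balance}),
\[
\E[\Pi_kw_k\mid\F_0]=B\,\E[\Pi_k\lambda_k-\Pi_{k+1}\lambda_{k+1}\mid\F_0].
\]
The sum over $k\geq1$ telescopes and is at most $B\,\E[\rho_0\lambda_1\mid\F_0]=B\lambda_0-w_0$. By stationarity and Tonelli's theorem,
\begin{equation}\label{deficit}
\E[w_0\bar\ell_0]=\sum_{k\geq1}\E[J(\xi_0)\Pi_kw_k]\leq\E[(B\lambda_0-w_0)J(\xi_0)].
\end{equation}

If $\Gamma_i>0$, the right side of (\ref{ratio}) equals $1-w_i+w_iP/\Gamma_i$, which is at least $(P/\Gamma_i)^{w_i}$. Taking $P=a_i^2$ gives
\[
\log(1+a_i^2)\geq\log(1+\Gamma_i)+w_i\log\frac{B\xi_i}{\Gamma_i}-w_i\bar\ell_i.
\]
If $\Gamma_i=0$, the right side is zero and the inequality still holds. The ergodic theorem and (\ref{deficit}) give (\ref{battrate}).
\end{Proof}

\medskip
We can now prove the lower bounds of Theorem~\ref{thm_main}. For the policy, take $V_i\equiv1$ and $\xi_i=\Gamma_i/B$. The first term of $A(\xi)$ vanishes, and
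\[
(B\lambda_0-w_0)J(\xi_0)=B\lambda_0(1-\xi_0)\log\frac1{1-\xi_0}\leq w_0\leq1.
\]
Under $P_i=\xi_iS_i$, the induction (\ref{induction}) again gives $S_i\geq Be^{-\ell_i}$, so $P_i\geq a_i^2$. By (\ref{battrate}) and Fatou's lemma, the throughput is at least $\Phi-\frac12$.

For the capacity, take $V_i$ as in Lemma~\ref{lem_code}. These symbols use on average less than a quarter of their peak energy, so we can afford the larger fraction
\[
\xi_i^*=\frac{2\Gamma_i}{B+\Gamma_i}.
\]
Since $\E V_1^{2k}\leq1/(4k)$, the function $J$ is continuous on $[0,1]$ and
\[
J(x)\leq\frac14\sum_{k\geq1}\frac{x^k}{k^2}\leq\frac{x(1+x)}4.
\]
Write $x=\xi_0^*$. If $\Gamma_0=0$, the integrand of $A(\xi^*)$ is zero. Otherwise, $Bx/\Gamma_0=2-x$ and $B\lambda_0-w_0=2w_0(1-x)/x$. The integrand is then at least
\[
w_0\Big(\log(2-x)-\frac{1-x^2}2\Big)\geq0,
\]
by $\log(1+t)\geq t-t^2/2$ with $t=1-x$. Hence $A(\xi^*)\geq0$.

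The encoder does not see the infinite past, so for $\eta\in(0,1)$ it uses
\[
\xi_i=\max\big\{\eta,\ \E[\xi_i^*\mid O_{i-m},\ldots,O_i]\big\}.
\]
Here $\log\xi_0$, $J$, $\lambda_0$ and $w_0\log(B/\Gamma_0)$ are bounded. By martingale convergence, $A(\xi)\to A(\max\{\eta,\xi^*\})$ as $m\to\infty$. The first term of this limit is at least that of $A(\xi^*)$, and the second converges to that of $A(\xi^*)$ as $\eta\to0$. So $A(\xi)$ can be made larger than any negative number. Lemmas~\ref{lem_code} and~\ref{lem_battery} now give $C\geq\Phi-c$.

\section{An Upper Bound}\label{sect_upper}

Consider a code with feedback and message $W$, whose decoder sees $O$. Put $P_i=\E[X_i^2\mid O]$. Since the message and the noise are independent of $O$, this is a function of $O_1,\ldots,O_i$. The $X_i^2$ satisfy the linear constraints (\ref{window}), and so do the $P_i$. The Gaussian maximum entropy bound gives
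\begin{align*}
I(W;Y^n\mid O)&\leq\sum_{i=1}^n\big(h(Y_i\mid O)-h(Z_i)\big)\\
&\leq\sum_{i=1}^n\frac12\E\log(1+P_i).
\end{align*}
By Fano's inequality, $C^+\leq\Theta$. The following lemma completes the proof of Theorem~\ref{thm_main}.

\begin{lemma}\label{lem_upper}
$\Theta\leq\Phi+\frac14$.
\end{lemma}

\begin{Proof}
Fix a policy and define the bounded process
\[
\Psi_i=B\lambda_ie^{-S_i/B}.
\]
At time $i$, write $p=P_i/B$ and $y=(S_i-P_i)/B$. Then $p,y\geq0$ and $p+y\leq1$. Let $\theta=\int_0^1e^{-y-pt}\,dt$. By Jensen's inequality, $e^{-y-p/2}\leq\theta\leq e^{-y}$.

We have $e^{-S_{i+1}/B}\geq e^{-y-E_i/B}\geq\rho_ie^{-y}$. Therefore (\ref{balance}) gives
\begin{align}
\E[\Psi_{i+1}\mid\F_i]-\Psi_i&\geq e^{-y}(B\lambda_i-w_i)-B\lambda_ie^{-y-p}\nonumber\\
&=\theta\lambda_iP_i-w_ie^{-y}.\label{drift}
\end{align}
On the other hand, (\ref{ratio}) and the inequality $\log x\leq\theta x-1-\log\theta$ give
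\begin{align*}
\log\frac{1+P_i}{1+\Gamma_i}&\leq\theta\lambda_iP_i+\theta(1-w_i)-1-\log\theta\\
&\leq\theta\lambda_iP_i-w_ie^{-y}+(e^{-y}-1+y)+\frac p2\\
&\leq\E[\Psi_{i+1}\mid\F_i]-\Psi_i+\frac12.
\end{align*}
The last step uses (\ref{drift}) and $e^{-y}-1+y\leq y^2/2\leq y/2$. Take expectations, sum over $i\leq n$ and divide by $2n$. The terms in $\Psi$ telescope to $O(1/n)$, uniformly over policies.
\end{Proof}

\section{Evaluation of the Formula}

\subsection{Capacity with I.I.D. and Markov Arrivals}

Take the causal model $O_i=E_{i-1}$. For i.i.d. arrivals, (\ref{defD}) has conditional mean $1/(1+\mu)$, so $\Gamma_i=\mu$. The policy of Theorem~\ref{thm_main} is then the fixed fraction policy of \cite{shaviv2016pc}. Together with the average power bound, we get
\[
\tfrac12\log(1+\mu)-c\leq C\leq\tfrac12\log(1+\mu).
\]
This reduces the gap of \cite{shaviv2016cap} from $3.85$ to $1.49$ bits.

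For an irreducible finite Markov chain with transition probabilities $p(x'|x)$, we have $\lambda_i=\lambda(E_{i-1})$, where
\begin{equation}\label{markov}
(1+B)\lambda(x)=1+\sum_{x'}p(x'|x)(B-x')\lambda(x').
\end{equation}
This linear system has one unknown per arrival state and a unique solution. For example, let the source switch between $0$ and $B$ with probability $p$ at each step. Solving (\ref{markov}) gives
\[
\Phi=\frac12\log(1+pB)+\frac14\log\frac{1+B}{1+2pB}.
\]
For $B=1000$ and $p=0.5$, $0.1$, $0.01$ and $0.001$, this is $4.48$, $3.91$, $3.12$ and $2.60$ bits, although $\mu=500$ throughout. With $p=1/B$, the capacity is $\frac14\log B+O(1)$, asymptotically half of the i.i.d. value.

\subsection{Capacity with Knowledge of Future Arrivals}

Let $C_{\rm c}$ and $C_{\rm nc}$ be the capacities in the causal and noncausal models. For i.i.d. arrivals they differ by a bounded amount. With memory they need not.

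\begin{theorem}\label{thm_forecast}
For $B\geq2$, the supremum of $C_{\rm nc}-C_{\rm c}$ over stationary ergodic arrivals is $\frac12\log\log B+O(1)$, where the $O(1)$ term is bounded by an absolute constant.
\end{theorem}

\begin{Proof}
Let $\lambda_0=\E[D_0\mid E_{-1},E_{-2},\ldots]$. By Theorem~\ref{thm_main}, $C_{\rm nc}-C_{\rm c}$ is within $c+\frac14$ of $\frac12\E\log(\lambda_0/D_0)$.

Given the arrivals, mark each time $j$ independently with probability $(1+E_j)/(1+B)$. Let $-\alpha$ be the last marked time before $0$, and let $\tau-1$ be the first marked time from $0$ on. Put $L=\alpha+\tau-1$. By stationarity, $\alpha$ is uniform on $\{1,\ldots,L\}$ given $L$, so $\alpha$ and $\tau$ have the same law. Given the arrivals, $\tau$ has mean $(1+B)D_0$ and is independent of $\alpha$, whose conditional law depends only on past arrivals. Hence $\E[\tau/\alpha]=\E[(1+B)\lambda_0/\alpha]$. Using Jensen's inequality twice,
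\begin{align*}
\E\log\frac{\lambda_0}{D_0}&\leq\E\log\big((1+B)\lambda_0\big)-\E\log\tau\\
&=\E\log\frac{(1+B)\lambda_0}{\alpha}\leq\log\E\frac\tau\alpha.
\end{align*}
Also $\E[\tau/\alpha\mid L]\leq\sum_{j\leq L}1/j\leq1+\log L$ and $\E L\leq1+2B$. This gives the upper bound $\log(1+\log(1+2B))$.

For the lower bound, let $N=\lfloor B\rfloor$ and $h=\sum_{j\leq N}1/j\geq\log B$. Let $E_j=B$ at the points of a stationary renewal process, and $E_j=0$ elsewhere. Choose gaps that are at most $N$, and at least $k$ with probability $1/k$ for $k\leq N$. Define $\alpha$ and $\tau$ using the renewal points as marks. They again have the same law, with $\Pr[\alpha=k]=1/(kh)$. Since $\tau\leq B$, (\ref{defD}) gives $\tau/e\leq(1+B)D_0\leq\tau$. With $F(k)=\Pr[\alpha\geq k]$,
\[
\E[\tau\mid E_{-1},E_{-2},\ldots]=\alpha\sum_{j=\alpha}^N\frac1j=\alpha hF(\alpha).
\]
The variable $F(\alpha)$ is stochastically at least uniform on $(0,1)$, so $\E\log F(\alpha)\geq-1$. Therefore $\E\log(\lambda_0/D_0)\geq\log h-2$.
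\end{Proof}

\section{Capacity and Online Throughput}

The ratio $B/\mu$ is the number of channel uses that a full battery lasts at the mean harvesting rate. When it is large, power control determines the capacity with a vanishing error, however bursty the source is and however high the SNR.

\begin{theorem}\label{thm_sep}
There is an absolute constant $K$ such that, for every $B$ and every stationary ergodic $O$,
\[
0\leq\Theta-C\leq\min\Big\{c,\ K\Big(\frac\mu B\Big)^{1/3}\log\frac{2B}\mu\Big\}.
\]
\end{theorem}

\begin{Proof}
We first construct a stationary policy with finite memory. Fix $\epsilon>0$. For some $n$, there is a policy on $n$ channel uses that starts from an empty battery and has throughput above $\Theta-\epsilon$. It waits until the battery is full, which takes $o(n)$ of the $n$ uses on average, and then follows a nearly optimal policy. Approximate each of its powers in $L^1$ by a nonnegative function of finitely many past and present observations, and clip that function to the available energy. By induction on time, the clipped powers also converge in $L^1$. So we may assume finite memory.

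Launch a shifted copy of this policy at every time, scaled by $1/n$. Each copy gets storage $B/n$ and a $1/n$ share of the arrivals during its lifetime. Exactly $n$ copies are active at any time. The true battery, started full, always holds at least their total content. Their total power $\bar P_i$ is thus a stationary adapted policy with finite memory. Each copy spends only what it harvests, and the logarithm is concave, so
\[
\E\bar P_0\leq\mu,\qquad\tfrac12\E\log(1+\bar P_0)\geq\Theta-\epsilon.
\]
Lemma~\ref{lem_code} with $a_i^2=\bar P_i$ gives $C\geq\Theta-\epsilon-c$.

For the second bound, we send blocks of even length $k\geq4$. Let $M_i=\frac1k\sum_{j=1}^k\bar P_{i-j}$ and $v_j=e^{j/k}$ for $j\geq0$. Let $Q_i$ be the largest number of the form $v_j-1$ that does not exceed
\[
\min\{(1-2/k)M_i,\ B/k^2\}.
\]
A block starting at time $i$ carries $\sqrt{Q_i}\,U$, where the code letter $U$ is uniform in the ball of radius $\sqrt k$ in $\mathbb{R}^k$.

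This input satisfies (\ref{window}). The first two blocks that meet a window $[s,t]$ use at most $2B/k$ together. Each later block that meets the window has its predecessor inside it. These later blocks therefore use at most $(1-2/k)\sum_{i=s}^t\bar P_i$, and $\bar P$ satisfies (\ref{window}).

Since $\min\{1,1/x\}\geq e^{-x}$, the minimum above is at least $(1-2/k)M_ie^{-k^2M_i/B}$. Rounding costs at most $1/k$. Hence
\begin{equation}\label{blockloss}
\tfrac12\E\log(1+Q_0)\geq\Theta-\epsilon-\frac{k^2\mu}{2B}-O(1/k).
\end{equation}

Let $\varphi_v$ be the density of $\mathcal N(0,vI_k)$. The density of $U$ is at most $c_k\varphi_1$, where $c_k=(k/2)!\,(2e/k)^{k/2}\leq e\sqrt{k/2}$. So $\sqrt{v-1}\,U+Z$ has density at most $c_k\varphi_v$. Consequently the score
\[
g(u,y)=\frac{\sum_{l\geq0}\varphi_1(y-\sqrt{v_l-1}\,u)}{c_k\sum_{l\geq0}\varphi_{v_l}(y)}
\]
satisfies $\E[g(U,y)]\leq1$. In a block with $1+Q_i=v_j$,
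\[
\log g(U,Y)\geq\log\frac{\varphi_1(Z)}{c_k\varphi_{v_j}(Y)}-\log\sum_l\frac{\varphi_{v_l}(Y)}{\varphi_{v_j}(Y)}.
\]
Since $\E\|U\|^2=k^2/(k+2)\geq k-2$, the first term has mean at least $\frac k2\log v_j-1-\log c_k$. The subtracted term is nonnegative. By Jensen's inequality and subadditivity of the square root, its mean is at most
\[
2\log\Big(c_k\sum_l\int\sqrt{\varphi_{v_l}\varphi_{v_j}}\Big)\leq2\log(9kc_k),
\]
because the integral equals $(\cosh\frac{l-j}{2k})^{-k/2}\leq2e^{-|l-j|/(2k)}$. The lower bound on the log-score thus has mean at least $\frac k2\log(1+Q_i)-O(\log k)$. Given $O$, these lower bounds are independent across blocks and have finitely many possible laws, so the law of large numbers applies.

It remains to average $\log(1+Q_i)$ over the block starting times. Along each residue class modulo $k$, its time average converges almost surely, possibly to a random limit. By ergodicity of $O$, the mean of these $k$ limits is $\E\log(1+Q_0)$. We therefore split the codeword into $k$ long parts of equal length, one for each residue class, each preceded by a silent recharging period. The threshold decoder of Lemma~\ref{lem_code} and (\ref{blockloss}) then give
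\[
C\geq\Theta-\epsilon-\frac{k^2\mu}{2B}-O\Big(\frac{\log k}k\Big),
\]
with an absolute implied constant. Take $k=4\lceil(B/\mu)^{1/3}\rceil$ and let $\epsilon\to0$.
\end{Proof}

\section{Extension to Fading Channels}

Now let $Y_i=\sqrt{H_i}X_i+Z_i$, where $H_i\geq0$ is a fixed function of $O_i$ and $\E\log(1+H_0)<\infty$. The transmitter thus knows the current gain, and gains and arrivals may have any jointly ergodic law. For $C$, the decoder still sees only $Y^n$. In the definition of $\Theta$, the reward becomes $\frac12\log(1+H_iP_i)$.

The function
\[
\Lambda(\kappa,h)=\max\Big\{\kappa,\ \frac{h(1+B\kappa)}{1+Bh}\Big\}
\]
is continuous and nondecreasing in both arguments, and is at most $\kappa+1/B$. Starting from $\kappa_i^{(0)}=0$, the iterates
\begin{equation}\label{iteration}
\kappa_i^{(m+1)}=\E\big[\rho_i\Lambda(\kappa_{i+1}^{(m)},H_{i+1})\mid\F_i\big]
\end{equation}
increase to a limit $\kappa_i\in[0,\infty]$. As before, the battery level does not enter the recursion. If the $O_i$ are i.i.d., $\kappa_i$ is a single constant. Put
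\[
\Gamma_i=\frac{B(1-\kappa_i/H_i)}{1+B\kappa_i}\quad\text{if }H_i>\kappa_i,
\]
and $\Gamma_i=0$ otherwise. Thus $\kappa_i$ is the gain below which the transmitter saves its energy.

\begin{theorem}\label{thm_fading}
With fading, the bounds (\ref{main}) hold with
\[
\Phi=\frac12\E\log^+\frac{1+BH_0}{1+B\kappa_0}.
\]
If $H_0$ is bounded, the policy $P_i=\Gamma_iS_i/B$ has throughput at least $\Phi-\frac12$.
\end{theorem}

\begin{Proof}
Suppose first that $H_0\leq\bar h$. Since $\Lambda(\bar h,\bar h)=\bar h$, both $\kappa_i$ and $\lambda_i=\Lambda(\kappa_i,H_i)$ are at most $\bar h$. Monotone convergence in (\ref{iteration}) gives $\kappa_i=\E[\rho_i\lambda_{i+1}\mid\F_i]$. Put $w_i=\lambda_i\Gamma_i$. If $H_i>\kappa_i$, then
\[
1+H_i\Gamma_i=\frac{1+BH_i}{1+B\kappa_i}=\frac{H_i}{\lambda_i},\qquad w_i=\frac{B(H_i-\kappa_i)}{1+BH_i}.
\]
Otherwise, $w_i=0$ and $\lambda_i=\kappa_i\geq H_i$. In both cases $B\lambda_i-w_i=B\kappa_i$, which is (\ref{balance}). Also $\Phi=\frac12\E\log(1+H_0\Gamma_0)$, and
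\[
\frac{1+H_iP}{1+H_i\Gamma_i}\leq1-w_i+\lambda_iP,
\]
with equality when $\Gamma_i>0$.

Lemma~\ref{lem_upper} uses (\ref{ratio}) only as an upper bound, and Lemma~\ref{lem_battery} uses it only when $\Gamma_i>0$. Both proofs therefore apply with $\log(1+H_i\,\cdot)$ in place of $\log(1+\cdot)$, as does the proof of $C^+\leq\Theta$. In Lemma~\ref{lem_code}, take $V_i=v(U_i,\sqrt{H_i}\,a_i)$. The score is unchanged, and $H_ia_i^2$ replaces $a_i^2$ in the rate. The choices of $\xi$ in Section~\ref{sect_lower} then prove the theorem for bounded gains.

In general, let a subscript $\bar h$ refer to the gains $\min\{H_i,\bar h\}$. The amplitudes $a_i$ designed for these gains achieve at least the same rate with the true gains, so $C\geq\Phi_{\bar h}-c$. Also
\[
C^+\leq\Theta\leq\Phi_{\bar h}+\tfrac14+\tfrac12\E\log^+(H_0/\bar h),
\]
and the last term vanishes as $\bar h\to\infty$. The iterates (\ref{iteration}) increase in both $m$ and $\bar h$, so these two limits commute and $\kappa_{0,\bar h}\uparrow\kappa_0$. Dominated convergence, with the bound $\log(1+BH_0)$, gives $\Phi_{\bar h}\to\Phi$.
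\end{Proof}

\section{Conclusion}

We determined the capacity of the Gaussian energy harvesting channel with a finite battery to within $1.86$ bits for all stationary ergodic arrivals, forecasts and fading gains known at the transmitter. Without fading, the source enters only through the predicted time to recharge the battery, discounted at the noise level. The same quantity gives an explicit online policy, and modulo coding of the log-amplitude turns power control into a code whose decoder knows nothing about the energy. The gap between capacity and online throughput vanishes uniformly as $\mu/B\to0$. An exact expression for the capacity at a fixed ratio $\mu/B$ remains open.

\end{document}
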